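\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathrm{M}_{0,n}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\K}{\overline{\mathbf{K}}}
\newcommand{\G}{\overline{\mathbf{G}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\git}{/\!/}

\title{Toroidal compactifications of moduli of points in the line for arbitrary weights}
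\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For 42 Deligne-Mostow weights, all on at most twelve points, the toroidal compactification of the associated ball quotient is known to be a finite quotient of a Hassett space. We extend this theorem to arbitrary rational weights on any number $n\geq5$ of points. The ball is replaced by a Hermitian symmetric domain of any rank, and the Hassett space by a normalized KSBA compactification for hyperplanes osculating a rational normal curve. The period map always extends to a finite morphism from this space to the perfect cone compactification. For $n\geq9$ it identifies the former, modulo relabeling, with the normalized closure of the period image. The bound $9$ is sharp. We also treat the non-arithmetic ball quotients.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space with a period map can be compactified by degenerating either the varieties or their Hodge structures, and one would like to know when the two results agree. For points in $\PP^1$, Gallardo, Kerr, and Schaffler \cite[Theorem 1.1]{GKS21} answered this for the 42 Gaussian and Eisenstein weights $w$ of Deligne and Mostow \cite{DM86,Mos86}: the toroidal compactification of the ball quotient is Hassett's space $\Mb_{0,w+\epsilon}$ modulo a symmetric group. Hulek and Maeda \cite{HM25} compared these spaces with Kirwan blow ups. Beyond the ball, the period map was studied in \cite{CDKP22} and by Deng and Gallardo \cite{DG23}. For certain weights, the latter extend it to a cover of a Hassett space in codimension one and prove a local Torelli theorem along part of the boundary. In this paper we determine the whole compactification, for every rational weight.

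\subsection{Toroidal compactifications for arbitrary weights}

Let $n\geq5$. A \emph{weight} is a vector $w\in(\QQ\cap(0,1))^n$ whose sum is an integer $p+1$. Its \emph{signature} is $(p,q)$ with $q=n-2-p$, and it is \emph{indefinite} if $p,q\geq1$. Let $d$ be the common denominator of $w$ and let $S_w\subseteq S_n$ be its stabilizer. The \emph{conjugates} of $w$ are the weights $\fr{kw}$ with $k\in(\ZZ/d)^*$, where $\fr{\cdot}$ is the fractional part. We write $W$ for the set of indefinite conjugates. We assume $W\neq\emptyset$, as otherwise the period map is constant.

The primitive part of the homology of the curve $y^d=\prod(x-x_i)^{dw_i}$ contains a natural skew-Hermitian $\ZZ[e^{2\pi i/d}]$-lattice $\Lambda$ (see \S\ref{s:period}). Its period domain $\mathbb D$ has one factor of type $\mathrm I_{p,q}$ for each pair $\{u,1-u\}\subseteq W$, where $(p,q)$ is the signature of $u$. (If $d=2$, it is a Siegel space.) Let $\mathrm{PU}(\Lambda)$ be the image in $\mathrm{Aut}(\mathbb D)$ of the isometry group of $\Lambda$, and let $\Gamma_w\subseteq\mathrm{PU}(\Lambda)$ be the monodromy group of the orbifold $\M/S_w$. For any finite index subgroup $\Gamma\subseteq\mathrm{PU}(\Lambda)$ containing $\Gamma_w$ we have a period map
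\[
\Phi\colon\M/S_w\longrightarrow X:=\Gamma\backslash\mathbb D.
\]
We denote by $X^{\bb}$ the Baily-Borel compactification and by $X^{\tor}$ the toroidal compactification for the perfect cone decomposition.

On the geometric side, a point $x\in\PP^1$ defines the hyperplane $H_x\subseteq\PP^p=\mathrm{Sym}^p\PP^1$ of divisors containing $x$. If $u\in W$ has signature $(p,q)$ and $0<\epsilon\ll1$ is rational, then
\[
\Big(\PP^p,\ \sum_{i=1}^n(u_i+\epsilon)H_{x_i}\Big)
\]
is a KSBA stable pair. This embeds $\M$ into Alexeev's moduli space $\Mb_{u+\epsilon}(\PP^p,n)$ of weighted stable hyperplane arrangements \cite{Ale08,Ale15}. Let $\K_W$ and $\G_W$ be the normalizations of the closures of $\M$ in
\[
\prod_{u\in W}\Mb_{u+\epsilon}(\PP^p,n)
\qquad\text{and}\qquad
\prod_{u\in W}(\PP^p)^n\git_u\mathrm{SL}_{p+1}
\]
respectively. We will see that one factor from each pair $\{u,1-u\}$ suffices. So for $d\in\{2,3,4,6\}$ there is a single factor, and if moreover $\sum w_i=2$, then $\K_W=\Mb_{0,w+\epsilon}$.

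\begin{theorem}\label{main}
Let $w$ be any weight with $W\neq\emptyset$, and let $\Gamma$ be as above.
\begin{enumerate}
\item The period map extends to a commutative diagram with finite horizontal arrows:
\[
\begin{CD}
\K_W/S_w @>{\overline\Phi}>> X^{\tor}\\
@VVV @VV{\varphi}V\\
\G_W/S_w @>>> X^{\bb}.
\end{CD}
\]
\item If $n\geq9$, then $\overline\Phi$ induces an isomorphism from $\K_W/S_w$ onto the normalization of the closure of the period image in $X^{\tor}$. The same holds for $n\geq7$ if $d\in\{2,3,4,6\}$ or if some conjugate of $w$ has $p,q\geq2$. \textup{(}When $w$ or $1-w$ is one of the $42$ weights of \cite{GKS21}, we take $\Gamma=\Gamma_w$.\textup{)}
\item The bound $9$ is sharp: for $w=(\frac15,\frac15,\frac15,\frac15,\frac3{10},\frac3{10},\frac3{10},\frac3{10})$ and $\Gamma=\mathrm{PU}(\Lambda)$, the map $\overline\Phi$ has degree at least $3$ onto its image.
\end{enumerate}
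\end{theorem}

Part (1) says that $\K_W/S_w$ is always the normalization of the toroidal closure in the function field of $\M/S_w$. For the 42 weights the closure is all of $X^{\tor}$, which is the situation of \cite{GKS21}. We do not compute the degree of $\overline\Phi$ for the weights with $n\leq8$ not covered by (2), and we do not claim that the closures are normal.

The bottom row of the diagram is essentially known. It follows from work of Giansiracusa \cite{Gia13}, Giansiracusa-Gibney \cite{GG12}, and Fedorchuk \cite{Fed11}, and it is spelled out in \cite{GG12} for hyperelliptic and cyclic trigonal curves. To obtain the top row, we show that $\Mb_{0,n}$ maps to both spaces and that the two maps contract the same curves. The extension to $X^{\tor}$ is proved by exhibiting a quadratic form with prescribed minimal vectors, as Alexeev and Brunyate \cite{AB12} did for the Torelli map. Parts (2) and (3) are proved in Section~\ref{s:torelli}.

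\subsection{Non-arithmetic ball quotients}

The comparison of contracted curves does not use arithmeticity. It therefore applies to all Deligne-Mostow lattices, whose toroidal compactifications are provided by \cite{Mok12}.

\begin{theorem}\label{ball}
Let $\sum w_i=2$, and suppose that $w$ satisfies Mostow's condition $\Sigma\mathrm{INT}$ with respect to a possibly trivial symmetric group $S_m\subseteq S_w$. Let $\Gamma$ be the monodromy lattice of $\M/S_m$, arithmetic or not. Then the Deligne-Mostow isomorphism extends to
$\Mb_{0,w+\epsilon}/S_m\cong\overline{\Gamma\backslash\mathbb B_{n-3}}^{\tor}$.
\end{theorem}

This includes the three non-compact non-arithmetic quotients, with $12w=(3,3,3,3,5,7)$, $(3,3,5,6,7)$, and $(4,4,4,5,7)$, for which the question is raised in \cite[Remark 8.4]{YZ24}.

\section{Geometric compactifications of moduli of points in the line}

In this section we construct a morphism $\Mb_{0,n}\to\K_W$ and find the curves that it contracts.

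\subsection{Preliminaries on Veronese quotients}

For $I\subseteq\{1,\ldots,n\}$ put $u_I=\sum_{i\in I}u_i$. The boundary divisors of $\Mb_{0,n}$ are denoted by $D_I=D_{I^c}$. The one-dimensional strata, or F-curves, span the numerical classes of curves \cite{Kee92}. Their classes $F_{J_1,\ldots,J_4}$ are indexed by the partitions of $\{1,\ldots,n\}$ into four nonempty parts.

\begin{lemma}[{\cite[Theorem 1.1]{Gia13}, \cite[Theorem 2.1]{GG12}}]\label{git}
Let $u$ be an indefinite weight on $n\geq4$ points. The Veronese embedding of $\M$ into $Q_u:=(\PP^p)^n\git_u\mathrm{SL}_{p+1}$ extends to a morphism $\Mb_{0,n}\to Q_u$. The pullback $\lambda_u$ of the GIT polarization satisfies
\begin{equation}\label{F}
\lambda_u\cdot F_{J_1,\ldots,J_4}=
\begin{cases}
\min_j\mathrm{dist}(u_{J_j},\ZZ)&\text{if }\sum_j\fr{u_{J_j}}=2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

In particular $\lambda_u$ is nef, and it has positive degree on every curve meeting $\M$.

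A vertex $v$ of the dual tree of a stable curve divides $\{1,\ldots,n\}$ into $n_v$ parts, one for each special point on the corresponding component. We call them the \emph{branches} at $v$.

\begin{definition}
The divisor $D_I$, and any node or edge of this type, is \emph{parabolic} for $u$ if $u_I\in\ZZ$. A vertex $v$ is \emph{$u$-definite} if $u_J\notin\ZZ$ for all its branches $J$, and $\sum_J\fr{u_J}\in\{1,n_v-1\}$.
\end{definition}

Conjugate weights have the same parabolic divisors, and $u$ and $1-u$ have the same definite vertices.

Let $C\subseteq\Mb_{0,n}$ be a complete irreducible curve. The dual tree of its general point defines a closed stratum $\prod_v\Mb_{0,n_v}$ containing $C$. Let $C_v$ be the pushforward of $C$ to $\Mb_{0,n_v}$. We say that $v$ \emph{moves} if $C_v\neq0$. In that case $n_v\geq4$ and $C_v$ meets $\mathrm M_{0,n_v}$.

The restriction of $\lambda_u$ to the stratum is a sum of nef classes $\lambda_{u,v}$ on the factors, so
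\begin{equation}\label{lam}
\lambda_u\cdot C=\sum_v\lambda_{u,v}\cdot C_v .
\end{equation}
The degrees of $\lambda_{u,v}$ on F-curves are given by \eqref{F} for the vector $(\fr{u_J})_J$. If $v$ is $u$-definite, they all vanish, so $\lambda_{u,v}=0$. If $v$ is not $u$-definite and no $u_J$ is an integer, then this vector is an indefinite weight. In that case $\lambda_{u,v}\cdot C_v>0$ whenever $v$ moves, by Lemma~\ref{git}.

If $D_I$ corresponds to an edge joining $v$ and $v'$, the formula for its normal bundle gives
\begin{equation}\label{psi}
D_I\cdot C=-\psi\cdot C_v-\psi'\cdot C_{v'}\leq0,
\end{equation}
where $\psi,\psi'$ are the cotangent classes at the node. Each $\psi$-class defines a morphism to projective space which embeds the interior \cite{Kap93}. Hence $D_I\cdot C=0$ if and only if neither $v$ nor $v'$ moves.

\begin{proposition}\label{numerical}
For an indefinite weight $u$, the following are equivalent:
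\begin{enumerate}
\item[(i)] every vertex that moves along $C$ is $u$-definite;
\item[(ii)] $\lambda_{u'}\cdot C=0$ for all weights $u'$ sufficiently close to $u$;
\item[(iii)] $\lambda_u\cdot C=0$, and $D_I\cdot C=0$ for every parabolic $D_I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). Definiteness is an open condition on $u$, so (ii) follows from \eqref{lam}. In particular $\lambda_u\cdot C=0$. The ends of a parabolic edge are not definite, so they do not move. Thus $D_I\cdot C=0$ for the parabolic divisors containing $C$. New nodes can appear along $C$ only on moving components. At a definite vertex, no nonempty proper collection of branches has integral total weight. So $C$ is disjoint from the other parabolic divisors, and (iii) holds.

Assume (iii). By \eqref{psi}, a moving vertex has no branch of integral weight. It is then definite by \eqref{lam}. This proves (i).

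Finally, suppose that $v$ moves and is not $u$-definite. To contradict (ii), it suffices to find $u'$ arbitrarily close to $u$ with all $u'_J\notin\ZZ$ and $2\leq\sum_J\fr{u'_J}\leq n_v-2$. Let $k$ be the number of branches with $u_J\in\ZZ$. If $k=0$, take $u'=u$. If $k=n_v$, lower two of the $u_J$ slightly and raise the others, which gives the sum $2$. If $0<k<n_v$, we may raise or lower each integral $u_J$ at will and compensate on a non-integral branch. The sum then takes $k+1\geq2$ consecutive values in $[1,n_v-1]$. As $n_v\geq4$, one of them lies in $[2,n_v-2]$.
\end{proof}

\subsection{Weighted stable hyperplane arrangements}

We recall the construction in \cite[\S\S3, 5, 7]{Ale08} and \cite[Chapter 5]{Ale15}. Let $\beta=u+\epsilon$ and
\[
\Delta_\beta=\Big\{u'\in\mathbb R^n:\ 0\leq u'_i\leq\beta_i,\ \sum u_i'=p+1\Big\},
\]
which is a small simplex centered at $u$. The torus $T=\mathbb G_m^n/\mathbb G_m$ acts on $\mathrm{Gr}(p+1,n)$. The weighted Grassmannian $\mathrm{Gr}_\beta$ is the $\mathrm{Proj}$ of the part of the Pl\"ucker algebra with characters in the cone over $\Delta_\beta$.

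The projective scheme $\Mb_\beta(\PP^p,n)$ is the moduli space of finite $T$-equivariant maps $Y\to\mathrm{Gr}_\beta$ from stable toric varieties. Here $Y$ is a seminormal union of normal toric varieties glued along orbits, whose moment polytopes tile $\Delta_\beta$. Each tile is cut out of $\Delta_\beta$ by inequalities $u'_I\leq k$ with $k\in\ZZ$. This scheme carries a family of pairwise non-isomorphic stable pairs which extends the family of generic arrangements. For $p=1$ it is Hassett's space \cite{Has03}.

The definition of $\K_W$ makes sense for any finite nonempty set $W$ of indefinite weights, and in the next two propositions we allow this generality.

\begin{proposition}\label{ksba}
The identity of $\M$ extends to a morphism $\kappa\colon\Mb_{0,n}\to\K_W$, through which the maps to $Q_u$, $u\in W$, factor. It contracts $C$ if and only if every moving vertex is $u$-definite for all $u\in W$.
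\end{proposition}

\begin{proof}
Fix $u\in W$ and a rational point $u'\in\Delta_\beta$. By the Gelfand-MacPherson correspondence, $\mathrm{Gr}_\beta\git_{u'}T=Q_{u'}$. The weight spaces in the section ring of a family of stable toric varieties have rank one, so its GIT quotient at $u'$ is the base of the family. We obtain a morphism $\Mb_\beta(\PP^p,n)\to Q_{u'}$.

The hyperplanes $u'_I\in\ZZ$ divide $\Delta_\beta$ into finitely many open chambers. Since $\epsilon$ is small, each chamber has $u$ in its closure. Choose one rational point $u^j$ in each chamber, as close to $u$ as we like. We claim that $\Mb_\beta(\PP^p,n)\to\prod_jQ_{u^j}$ is finite.

The polytope of a component of $Y$ contains some $u^j$ in its interior. For this linearization all semistable points are stable and have trivial stabilizer. So the image of $[Y]$ in $Q_{u^j}$ is a single free orbit, and the component is the normalization of its closure in $\mathrm{Gr}_\beta$. Thus the image of $[Y]$ in the product determines the components of $Y$ and their maps to $\mathrm{Gr}_\beta$. These maps are finite, so there are only finitely many ways to identify orbits compatibly with them. By seminormality, the identifications determine $Y$. This proves the claim.

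Consequently $\K_W$ is the normalization of the image of $\Mb_{0,n}$ in $\prod_{u\in W}\prod_jQ_{u^j}$, and Lemma~\ref{git} gives $\kappa$. A curve is contracted by $\kappa$ exactly when it is contracted in every $Q_{u^j}$, and then it is contracted in every $Q_{u'}$ as above. Proposition~\ref{numerical} concludes the proof.
\end{proof}

\begin{example}
A definite vertex has $n_v\leq d$. Hence $\K_W=\Mb_{0,n}$ if $d\leq3$. For $w=(\frac14,\ldots,\frac14)$ on twelve points, of signature $(2,8)$, the map $\kappa$ contracts the F-curves with parts of sizes $(3,3,3,3)$, and none with parts of sizes $(1,1,2,8)$. No reduction morphism to a Hassett space does this.
\end{example}

We will recognize $\K_W$ by the following criterion.

\begin{proposition}\label{criterion}
Suppose that all $u\in W$ have the same parabolic divisors. Let $f\colon\Mb_{0,n}\to Y$ and $\varphi\colon Y\to Y_0$ be morphisms of projective varieties such that:
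\begin{enumerate}
\item[(a)] some ample class on $Y_0$ pulls back to $\sum_{u\in W}a_u\lambda_u$ with all $a_u>0$;
\item[(b)] some $\varphi$-ample class pulls back to $-\sum b_ID_I$, summed over the parabolic divisors, with all $b_I>0$;
\item[(c)] the number of parabolic nodes is constant on the fibers of $f$.
\end{enumerate}
Then $f$ is the composition of $\kappa$ with a finite morphism $\K_W\to Y$.
\end{proposition}

\begin{proof}
Suppose that $f$ contracts $C$. By (a), $\lambda_u\cdot C=0$ for all $u\in W$. By (c), each parabolic divisor either contains $C$ or is disjoint from it, so $D_I\cdot C\leq0$ by \eqref{psi}. By (b), all these numbers vanish. Thus condition (iii) of Proposition~\ref{numerical} holds for all $u\in W$. Conversely, if it holds, then $f$ contracts $C$ by (a) and (b).

So $f$ and $\kappa$ contract the same curves. Since $\kappa$ is birational onto a normal variety, it is the first map in the Stein factorization of $f$.
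\end{proof}

\section{The KSBA compactification is toroidal}

The goal of this section is to prove Theorem~\ref{main}(1) and Theorem~\ref{ball}.

\subsection{Period map}\label{s:period}

We follow \cite[\S\S2--3]{DM86}. Put $\cO=\ZZ[e^{2\pi i/d}]$ and $U=\PP^1\setminus\{x_1,\ldots,x_n\}$. Let $\cL$ be the rank one local system of $\cO$-modules on $U$ with monodromy $e^{2\pi iw_j}$ at $x_j$. We set
\[
\Lambda=H_1(U,\cL)\cong H^1_c(U,\cL).
\]
This is a torsion-free $\cO$-module of rank $n-2$, and its intersection form $(\ ,\ )$ is skew-Hermitian and nondegenerate.

Normalize $(x_{n-2},x_{n-1},x_n)=(1,0,\infty)$. For $u\in(\QQ\setminus\ZZ)^n$ with integral sum, regard
\[
\omega_u=\prod_{i<n}(x-x_i)^{-u_i}\,dx
\]
as a form with values in a rank one local system on $U$. The first cohomology of that local system defines a local system $\VV_u$ of rank $n-2$ on $\M$, which depends only on $u$ modulo $\ZZ^n$. For a weight $u$ of signature $(p,q)$, it is an eigenspace in the cohomology of the cyclic covers, with Hodge subbundle
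\[
F_u=\{h\,\omega_u:\ h\in\CC[x],\ \deg h<p\}.
\]
We write $\Phi_u$ for the resulting multivalued map to a Grassmannian. Up to scalar monodromy, the eigenspaces of $\Lambda\otimes_\ZZ\CC$ are the $\VV_u$ for the conjugates $u$ of $w$. The $\Phi_u$ are the components of $\Phi$.

The local monodromy along $D_I$ is the Dehn twist about a simple loop $\gamma$ separating $I$ from $I^c$. Up to a scalar, it acts as follows.
\begin{enumerate}
\item[(A)] If $w_I\notin\ZZ$, then $\cL_\QQ$ has no homology on $\gamma$. By Mayer-Vietoris, $\Lambda_\QQ$ is the sum of the homologies of the two sides, of ranks $|I|-1$ and $n-|I|-1$. The twist acts on them by $e^{\pm2\pi iw_I}$ and $1$, the sign being fixed by conventions. In particular it has finite order.
\item[(B)] If $w_I\in\ZZ$, then $\gamma$ defines a class $\delta\in\Lambda$, unique up to a root of unity. The twist is unipotent. By the Picard-Lefschetz formula its logarithm is $N_\delta\colon a\mapsto(a,\delta)\delta$, again up to a fixed sign.
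\end{enumerate}

\subsection{Monodromy cones}

The rational boundary components of $\mathbb D$ correspond to the nonzero isotropic $\cO_\QQ$-subspaces $J\subseteq\Lambda_\QQ$. We identify a square $v^2\in\mathrm{Sym}^2_\QQ J$ with the map $a\mapsto\mathrm{Tr}(a,v)\,v$, where $\mathrm{Tr}$ is the trace to $\QQ$. The cone attached to $J$ then consists of the positive definite tensors invariant under the group $\mu_d$ of $d$-th roots of unity. Moreover
\begin{equation}\label{average}
N_v=\frac1d\sum_{\zeta\in\mu_d}(\zeta v)^2.
\end{equation}

Voronoi's perfect cone decomposition has a cone for each positive definite quadratic form on the $\ZZ$-lattice $J\cap\Lambda$, spanned by the squares of its minimal vectors. Intersecting these cones with the invariant subspace gives a $\Gamma$-admissible decomposition $\Sigma$ \cite[\S3]{Har89}, which defines $X^{\tor}$.

The polarization function of Voronoi's decomposition restricts to one for $\Sigma$. By Tai's theorem \cite[Chapter IV, \S2]{AMRT75}, $X^{\tor}$ is projective, and it carries an effective $\QQ$-Cartier divisor $E$ whose support is the boundary and such that $-E$ is ample over $X^{\bb}$.

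\begin{proposition}\label{cones}
Let $\delta_1,\ldots,\delta_k\in\Lambda$ be the classes attached to the parabolic nodes of a stable curve. Then $N_{\delta_1},\ldots,N_{\delta_k}$ are linearly independent and span a cone of $\Sigma$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_k\subseteq U$ be the corresponding disjoint loops, and let $\Lambda_0=\sum\cO\delta_j$. This submodule is isotropic.

\textbf{Step 1.} We show that $\Lambda_0$ is saturated, and we find the relations among the $\delta_j$. Attach a disc to $U$ along each $\gamma_j$. The local system $\cL$ extends to the resulting space $U'$, and we have an exact sequence
\[
0\to H_2(U',\cL)\to\cO^k\to\Lambda\to H_1(U',\cL)\to0.
\]
Call a component of $U\setminus\bigcup\gamma_j$ \emph{empty} if it has no punctures. Collapsing the discs turns $U'$ into a tree of spheres, some of them punctured. So $U'$ is homotopy equivalent to a wedge of circles and $2$-spheres, with one $2$-sphere for each empty component. Therefore $H_1(U',\cL)$ is torsion-free and $\Lambda_0$ is saturated. The relations among the $\delta_j$ are generated by the boundaries of the empty components.

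\textbf{Step 2.} We identify the $\delta_j$ with roots. Let $P$ run over the connected components of the union of the closed empty components, together with a thin annulus around each $\gamma_j$ that bounds no empty component. Each $P$ is a sphere with $m\geq2$ holes on which $\cL$ is trivial. By Step 1,
\[
\Lambda_0=\bigoplus_PH_1(P,\ZZ)\otimes\cO.
\]
Using a planar embedding of the dual tree, order the boundary circles $b_1,\ldots,b_m$ of $P$ cyclically so that each $\gamma_j\subseteq P$ encloses consecutive ones. The map $b_a\mapsto e_a-e_{a+1}$, with indices modulo $m$, identifies $H_1(P,\ZZ)$ with the root lattice $A_{m-1}\subseteq\ZZ^m$. Up to roots of unity, the $\delta_j$ become roots $e_a-e_b$. Distinct loops give distinct pairs $\{a,b\}$.

\textbf{Step 3.} On $A_{m-1}\otimes\cO=\{z\in\cO^m:\sum z_a=0\}$ take the quadratic form $\sum_a\mathrm{Tr}(z_a\bar z_a)$, and on $\Lambda_0$ take the orthogonal sum of these forms. For $0\neq z_a\in\cO$, the inequality of arithmetic and geometric means gives $\mathrm{Tr}(z_a\bar z_a)\geq\mathrm{Tr}(1)$. By Kronecker's theorem, equality holds only for roots of unity. A nonzero $z$ has at least two nonzero coordinates. Hence the minimal vectors are exactly the products of a root with a root of unity.

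By \eqref{average}, the $N_\alpha$, with $\alpha$ a positive root, span a cone of $\Sigma$. They are linearly independent, because $N_{e_a-e_b}$ is the only one with a nonzero entry in position $(a,b)$. So this cone is simplicial, and the $N_{\delta_j}$ span one of its faces.
\end{proof}

\subsection{Extending the period map}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By (A), (B), Proposition~\ref{cones}, and Lemma~\ref{ext}, the period map extends to a morphism $f\colon\Mb_{0,n}\to X^{\tor}$. A curve with $k$ parabolic nodes is sent to the stratum of a $k$-dimensional cone. This is condition (c) of Proposition~\ref{criterion}. It also shows that the support of $f^*E$ is the union of the parabolic divisors, which gives (b).

The determinant of the Hodge bundle is an ample $\QQ$-line bundle on $X^{\bb}$. By \cite{Mum77}, its pullback to $\Mb_{0,n}$ is the sum, over the conjugates $u$, of the determinants of the canonical extensions of the $F_u$. These extensions are the eigenbundles of the Hodge bundle of the stable cyclic covers. By \cite{Fed11} (see also \cite{BG15}), their degrees on F-curves are given by \eqref{F} up to a positive factor. So their classes are positive multiples of $\lambda_u$ for $u\in W$, and zero for the other conjugates. This gives (a).

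We obtain a finite morphism $\K_W\to X^{\tor}$. By (a), $\varphi\circ f$ and $\Mb_{0,n}\to\G_W$ also contract the same curves, which yields a finite morphism $\G_W\to X^{\bb}$. Invariance under $S_w$ and commutativity hold on $\M$, hence everywhere.
\end{proof}

\begin{remark}
The image of $f$ lies in the open subset of $X^{\tor}$ defined by the translates of the cones in Proposition~\ref{cones}. So Theorem~\ref{main} holds for every admissible decomposition having these among its cones.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ball}]
Put $X=\Gamma\backslash\mathbb B_{n-3}$. Applying \cite{Mok12} to a suitable normal subgroup of finite index, we obtain normal projective compactifications $X^{\tor}\to X^{\bb}$. The second adds finitely many cusps, and the negative of the boundary divisor of the first is relatively ample. By \cite{DM86,Mos86}, the period map extends to a homeomorphism $Q_w/S_m\to X^{\bb}$ which is biholomorphic away from the cusps. It is an isomorphism by normality.

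Since $\sum w_i=2$, a stable curve has at most one parabolic node. By (A), (B), and Lemma~\ref{extball}, the period map extends to $\Mb_{0,n}\to X^{\tor}$, and the preimage of the boundary is the union of the parabolic divisors. Thus (a), (b), and (c) hold for the set $\{w\}$, for which $\K_{\{w\}}=\Mb_{0,w+\epsilon}$. The resulting morphism $\Mb_{0,w+\epsilon}/S_m\to X^{\tor}$ is finite and birational onto a normal variety, so it is an isomorphism.
\end{proof}

\section{The degree of the period map}\label{s:torelli}

We now prove parts (2) and (3) of Theorem~\ref{main}. The use of Schiffer variations in Torelli problems is classical; see \cite{Voi22} for a recent instance. Here the derivative of the period map recovers only the line, and we locate the marked points on it by means of a Lie bracket.

\subsection{Recovering the marked points}

The cotangent space of $\M$ is $H^0(\PP^1,K^2(\sum x_i))$. By Griffiths' formula, the derivative of $\Phi_u$ is dual to the multiplication of forms $F_u\otimes F_{1-u}\to T^*\M$, where $F_{1-u}$ is dual to $\VV_u/F_u$. In coordinates, this is the product of polynomials
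\begin{equation}\label{mult}
\CC[x]_{\leq p-1}\otimes\CC[x]_{\leq q-1}\longrightarrow\CC[x]_{\leq n-4}.
\end{equation}

\begin{proposition}\label{rigid}
Let $n\geq7$, and let $u$ be a weight with $p,q\geq2$. Let $\phi$ be a biholomorphism between small connected open subsets of $\M$ such that $\Phi_u\circ\phi=g\circ\Phi_u$ for a linear isomorphism $g$. Then $\phi$ is induced by a permutation of the points.
\end{proposition}

\begin{proof}
The $2\times2$ minors of a $p\times q$ Hankel matrix cut out a rational normal curve. So by \eqref{mult}, the tangent vectors whose image under $d\Phi_u$ has rank one are the multiples of evaluation at a point $z\in\PP^1$. They form a copy $\mathcal X\subseteq\PP(T\M)$ of the universal line, whose fibers are rational normal curves of degree $n-4\geq3$. The map $d\phi$ preserves $\mathcal X$.

Let $\eta$ be a local generator of the tautological line bundle on $\mathcal X$, and let primes denote derivatives in $z$. For $1\leq k\leq4$, let $\cD_k\subseteq T\mathcal X$ be the preimage of the span of $\eta,\eta',\ldots,\eta^{(k-1)}$. These are subbundles of rank $k+1$, and they are preserved by $d\phi$. The Lie bracket defines a tensor
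\[
\tau\colon\cD_1\otimes\cD_2\to T\mathcal X/\cD_3.
\]
We claim that $\tau$ vanishes exactly along the sections $z=x_i$.

We may compute after pulling back to the space of $(x_1,\ldots,x_n,z)\in\CC^{n+1}$ with distinct $x_i$, which maps submersively onto $\mathcal X$. Put
\[
\xi_k=\sum_i(z-x_i)^{-k}\,\partial_{x_i}.
\]
Then $\xi_k'=-k\xi_{k+1}$ and $[\xi_1,\xi_2]=\xi_4$. Up to a constant, $\partial_{x_i}$ pairs with a quadratic differential $r(x)dx^2$ to give $\mathrm{Res}_{x_i}r$. By partial fractions, $\xi_1$ pairs with it to give $r(z)$. Away from the marked points we can therefore take $\eta=\xi_1$, and $\tau\neq0$ because $\xi_4\notin\cD_3$.

Near $z=x_i$, take $\eta=t\xi_1$ with $t=z-x_i$. For $t\neq0$ we have, modulo $\cD_3$,
\[
[\eta,\eta']\equiv-t^2\xi_4,\qquad\eta'''\equiv-6t\xi_4,
\qquad\text{so}\qquad[\eta,\eta']\equiv\frac t6\,\eta'''.
\]
By continuity the last congruence also holds at $t=0$. Since $[\partial_z,\cD_2]\subseteq\cD_3$, the claim follows.

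So on each fiber, $d\phi$ is an isomorphism of lines carrying the set of marked points to the set of marked points. The resulting permutation is locally constant.
\end{proof}

\subsection{Correspondences}

A \emph{correspondence} will be a smooth connected quasi-projective variety $Z$ with two \'etale maps $\pi_1,\pi_2\colon Z\to\M$. We say that $Z$ \emph{preserves} $u$ if $\pi_1^*\VV_u\cong\pi_2^*\VV_u\otimes\chi$ for some rank one local system $\chi$. This condition depends only on $u$ modulo $\ZZ^n$. Applying automorphisms of $\CC$, we see that it passes to the conjugates of $u$.

\begin{lemma}\label{preserve}
A correspondence preserves an indefinite weight $u$ if and only if locally $\Phi_u\circ\pi_2=g\circ\Phi_u\circ\pi_1$ for a linear isomorphism $g$.
\end{lemma}

\begin{proof}
The product \eqref{mult} has no zero divisors, so $F_u$ and its first derivatives span $\VV_u$. Hence a flat homomorphism that vanishes on $F_u$ is zero.

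Suppose that $Z$ preserves $u$. The determinant of $\VV_u$ has finite order, hence so does $\chi$. On a finite \'etale cover of $Z$ we get a flat isomorphism $\pi_1^*\VV_u\to\pi_2^*\VV_u$. By the theorem of the fixed part \cite[Theorem 7.22]{Sch73}, its Hodge components are flat. The component of type $(1,-1)$ vanishes on $F_u$, so it is zero. The same argument for the complex conjugate shows that the component of type $(-1,1)$ is zero. So the isomorphism respects $F_u$, and it gives $g$.

Conversely, suppose that $g$ exists. The identity continues to the universal cover of $Z$. Let $\rho_1,\rho_2$ be the two monodromy representations. For every loop $\gamma$, the flat endomorphism $h=\rho_1(\gamma)^{-1}g^{-1}\rho_2(\gamma)g$ preserves $F_u$. It induces endomorphisms $A$ of $\CC[x]_{\leq p-1}$ and $B$ of $\CC[x]_{\leq q-1}$ with $A(a)b=aB(b)$. Thus $A$ is multiplication by $B(1)$, which is a constant $c$ for degree reasons. Being an eigenvalue of $h$, the number $c$ is locally constant on $Z$. Then $h-c$ is flat and vanishes on $F_u$, so $h=c$. Therefore $Z$ preserves $u$.
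\end{proof}

If every factor of $\mathbb D$ is a ball, Proposition~\ref{rigid} does not apply to any conjugate of $w$. The next lemma produces further weights.

\begin{lemma}\label{pencil}
Suppose that $Z$ preserves two weights $u^0,u^1$ of sum $2$. Then it preserves every $u=(1-t)u^0+tu^1$ with $t\in\QQ$ that has no integral coordinate.
\end{lemma}

\begin{proof}
Let $u\in(\QQ\setminus\ZZ)^n$ have sum $2$. By the logarithmic de Rham complex, a fiber of $\VV_u$ is the quotient of $H^0(\PP^1,\cO_{\PP^1}(\sum x_i))\,\omega_u$ by the forms $d(\iota_\xi\omega_u)$ with $\xi\in\mathfrak{sl}_2$. These relations remove the poles at the last three points in a unique way. Since $\partial_i\omega_u=u_i\omega_u/(x-x_i)$, the classes of $\omega_u,\partial_1\omega_u,\ldots,\partial_{n-3}\omega_u$ form a basis. So $\Psi_u=[\omega_u]$ is a multivalued local biholomorphism to $\PP^{n-3}$. It equals $\Phi_u$ if $u$ is a weight.

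As functions of $x_1,\ldots,x_{n-1}$, the periods $P$ of $\omega_u$ satisfy Lauricella's equations
\[
(x_i-x_j)\partial_i\partial_jP=u_j\partial_iP-u_i\partial_jP,\qquad
\sum_j\partial_jP=0,\qquad\sum_jx_j\partial_jP=(u_n-1)P.
\]
Write $\partial_i^2P=-\sum_{j\neq i}\partial_i\partial_jP$, and use the last two equations to eliminate $\partial_{n-2}P$ and $\partial_{n-1}P$. On $\M$ we obtain
\[
\partial_i\partial_jP=\sum_kA_{ij}^k\,\partial_kP+B_{ij}P\qquad(i,j,k\leq n-3),
\]
where the $A^k_{ij}$ are \emph{linear} in $u$. Let $\nabla^u$ be the torsion-free connection with these Christoffel symbols. The Hessian of $P$ is a multiple of $P$, so the unparametrized geodesics are the preimages of lines under $\Psi_u$.

A local biholomorphism of $\PP^{n-3}$ that sends lines to lines is projective. By Weyl's criterion, $\Psi_u\circ\pi_1$ and $\Psi_u\circ\pi_2$ therefore differ by a projective transformation if and only if
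\[
\pi_1^*\nabla^u-\pi_2^*\nabla^u=\theta\otimes\mathrm{id}+\mathrm{id}\otimes\theta
\]
for some $1$-form $\theta$. This condition is affine-linear in $u$. It holds for $u^0$ and $u^1$ by Lemma~\ref{preserve}, hence on the whole line through them. Since $\Psi_u$ is open, the projective transformation conjugates the two projective monodromy representations.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(2)}

Since $\overline\Phi$ is finite and $\K_W/S_w$ is normal, it suffices to show that $\Phi$ is generically injective. For $u\in(\QQ\setminus\ZZ)^n$ with integral sum, put
\[
s(u)=\sum_i\Big(\fr{u_i}-\frac12\Big).
\]
If $\fr u$ has signature $(p,q)$, then $|s(u)|=\frac n2-1-\min(p,q)$.

\textbf{Step 1.} We first set aside the known cases. If $w$ or $1-w$ is one of the 42 weights, the period map on $\M/S_m$ is injective \cite{DM86,Mos86}, where $S_m$ is trivial or permutes all the entries with denominator $6$ of one fixed value. This subgroup is normal in $S_w$, and we divide both sides by $S_w/S_m$. The 42 weights include all those with $d\in\{3,4,6\}$, $n\geq7$, and sum $2$.

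In every other case of the theorem, one of the following holds:
\begin{enumerate}
\item[(I)] $n\geq7$, and some conjugate of $w$ has $p,q\geq2$;
\item[(II)] $n\geq9$, and two distinct conjugates of $w$ have sum $2$.
\end{enumerate}
Indeed, if $d\in\{2,3,4,6\}$ we are in (I). Otherwise there are at least two pairs $\{u,1-u\}$ of conjugates. If $n\geq9$ and both (I) and (II) fail, then one pair has $|s|=\frac n2-2$ and all the others have $|s|=\frac n2-1$. The mean of $s^2$ over the conjugates then exceeds $(\frac n2-\frac32)^2\geq(\frac n3)^2$, contradicting Lemma~\ref{mean}.

\textbf{Step 2.} Suppose that $\Phi$ is not generically injective. Then $\M\times_X\M$ has an irreducible component which dominates both factors and is not the graph of an element of $S_w$. By part (1), its projections are quasi-finite, so a dense open subset of it is a correspondence $Z$. As $\Gamma$ is countable, local lifts of $\Phi\circ\pi_1$ and $\Phi\circ\pi_2$ differ by a single element of $\Gamma$. By Lemma~\ref{preserve}, $Z$ preserves all conjugates of $w$.

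We claim that $Z$ preserves a weight with $p,q\geq2$. This is clear in case (I). In case (II), let $u^0\neq u^1$ be the two conjugates and put $c=d(u^1-u^0)$. By Lemma~\ref{pencil}, $Z$ preserves all vectors $u^0+tc$, $t\in\QQ$, without integral coordinates. Passing to conjugates, it preserves all such vectors $ku^0+tc$ with $k\in(\ZZ/d)^*$. The claim now follows from Lemma~\ref{line}.

By Lemma~\ref{preserve} and Proposition~\ref{rigid}, $Z$ is open in the graph of some $\sigma\in S_n$.

\textbf{Step 3.} It follows that $\VV_w$ and $\VV_{w'}$ have conjugate projective monodromy, where $w'$ is obtained from $w$ by the permutation $\sigma$. Let $|I|\in\{2,3\}$. Since $n\geq7$, the multiplicities $|I|-1$ and $n-|I|-1$ in (A) are different. So by (A) and (B), the projective monodromy along $D_I$ determines $w_I$ modulo $\ZZ$. Thus $w_I\equiv w'_I$ for all pairs and triples, and subtracting gives $w=w'$. Hence $\sigma\in S_w$, a contradiction.\qed

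\subsection{Eight points: proof of Theorem~\ref{main}(3)}

The example comes from the triality of the root lattice $D_4$, that is, from Donagi's tetragonal construction \cite{Don81}.

Take a general configuration, and let $R$ be a rational function with divisor $x_1+\dots+x_4-x_5-\dots-x_8$. Then $R\colon U\to\CC^*$ is finite of degree $4$ with six simple branch points. These are in general position, because there are only finitely many covers with given branch points. We have $\cL=R^*\mathcal K\otimes\mathcal S$. Here $\mathcal K$ is the local system of $\cO$-modules on $\CC^*$ with monodromy $e^{2\pi i/5}$ at $0$, and $\mathcal S$ is the rank one $\ZZ$-local system with monodromy $-1$ exactly at $x_5,\ldots,x_8$.

The general stalk of $R_*\mathcal S$ is the Euclidean lattice $\ZZ^4$. The monodromy is $1$ at $0$, it is $-1$ at $\infty$, and it is a reflection in a root $\pm e_a\pm e_b$ at each branch point. So the monodromy group is a reflection subgroup of the Weyl group of $D_4$ which contains $-1$ and is transitive on the coordinate axes. It is therefore the whole Weyl group.

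Let $\mathcal E\subseteq R_*\mathcal S$ be the subsheaf of vectors of even norm. Its general stalk is $D_4$, and it is the direct image of its restriction to the complement of the branch points. Every fiber of $R$ contains an unramified point, so $R_*\mathcal S/\mathcal E$ is the constant sheaf $\ZZ/2$ on $\CC^*$. Since $1-e^{2\pi i/5}$ is invertible modulo $2$, we have $H^*_c(\CC^*,\mathcal K/2)=0$. Hence
\[
\Lambda\cong H^1_c(\CC^*,\mathcal E\otimes\mathcal K).
\]
The intersection form is given by cup product, and the Hodge decomposition by square-integrable holomorphic and antiholomorphic forms. Both depend only on $\mathcal E$ with its inner product.

There are three lattices isometric to $\ZZ^4$ between $D_4$ and its dual, and the Weyl group preserves each of them. The four coordinate axes of each one define a connected cover $R'$ of degree $4$ with the same six simple branch points, together with a sign system $\mathcal S'$ ramified exactly over $\infty$. This cover has genus $0$ by Riemann-Hurwitz. Its zeros and poles give a point of $\mathrm M_{0,8}/S_w$ with the same sheaf $\mathcal E$, hence with the same image in $\mathrm{PU}(\Lambda)\backslash\mathbb D$.

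It remains to see that these three points are distinct. If two of them agreed, their rational functions would differ by a M\"obius transformation of the source and a constant factor. The factor preserves the general branch set, so it is $1$. We would get an automorphism of $\mathcal E$ carrying one of the three lattices to another. But the monodromy is absolutely irreducible, so the only automorphisms are $\pm1$.\qed

\section{Extension criteria and two averaging lemmas}

We collect here the auxiliary results used above. Let $\Delta$ be the unit disc.

\begin{lemma}[{\cite[Chapter III, \S7]{AMRT75}, \cite[\S7]{Nam80}}]\label{ext}
Let $\Gamma$ be arithmetic and let $f\colon(\Delta^*)^k\times\Delta^l\to\Gamma\backslash\mathbb D$ be a period map. Suppose that the logarithms of the unipotent parts of its local monodromies lie in a common cone of an admissible decomposition $\Sigma$. Then $f$ extends to a holomorphic map from $\Delta^{k+l}$ to the toroidal compactification defined by $\Sigma$. The origin is sent to the stratum of the smallest such cone.
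\end{lemma}

The references assume that $\Gamma$ is neat. The general case follows by passing to a neat subgroup and a ramified cover of the polydisc, and then descending. For ball quotients, arithmeticity is not needed.

\begin{lemma}\label{extball}
Let $\Gamma\subseteq\mathrm{PU}(1,m)$, $m\geq2$, be a lattice. Let $f\colon(\Delta^*)^k\times\Delta^l\to\Gamma\backslash\mathbb B_m$ be induced by an equivariant holomorphic map on the universal cover. Suppose that all local monodromies have finite order, except possibly the one around $t_1=0$, which may be a unipotent transvection. Then $f$ extends to the toroidal compactification. The preimage of the boundary is $\{t_1=0\}$ if there is such a transvection, and it is empty otherwise.
\end{lemma}

\begin{proof}
After a ramified cover, the monodromies of finite order are trivial. If all are trivial, $f$ lifts to the ball. The lift extends by Riemann's theorem, and it stays in the ball by the maximum principle.

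Otherwise, write the ball as $\{(\tau,y)\in\CC\times\CC^{m-1}:\mathrm{Im}\,\tau>|y|^2\}$, in such a way that the transvections in $\Gamma$ fixing the relevant cusp are $\tau\mapsto\tau+a$ with $a\in\ZZ$. Then $y$ and $r=e^{2\pi i\tau}$ are single-valued functions on $(\Delta^*)^k\times\Delta^l$, and $|r|<e^{-2\pi|y|^2}$. Being bounded, $r$ extends. By the monodromy it is $t_1^a$ times a unit, with $a>0$. Hence $|y|^2$ grows at most like $\log|t_1|^{-1}$, and $y$ extends as well. The domain $\{|r|<e^{-2\pi|y|^2}\}$ maps holomorphically to the toroidal compactification, and $\{r=0\}$ is the preimage of the boundary.
\end{proof}

\begin{lemma}\label{mean}
Let $a_1,\ldots,a_r\in\frac1d\ZZ\setminus\ZZ$. The root mean square of $\sum_i(\fr{ka_i}-\frac12)$ over $k\in(\ZZ/d)^*$ is at most $r/3$.
\end{lemma}

\begin{proof}
By the triangle inequality we may take $r=1$. If $a_1$ has denominator $m\geq2$, then $\fr{ka_1}$ is equidistributed over the reduced fractions $j/m$. The polynomial $B_2(x)=(x-\frac12)^2-\frac1{12}$ satisfies $\sum_{j=0}^{m-1}B_2(j/m)=\frac1{6m}$. By M\"obius inversion, the mean square is
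\[
\frac1{12}+\frac{\prod_{\ell\mid m}(1-\ell)}{6m\,|(\ZZ/m)^*|},
\]
where $\ell$ runs over primes. If $m$ is a prime power, the second term is negative. Otherwise $m\geq6$, and it is at most $\frac1{6m}\leq\frac1{36}$. So the mean square is at most $\frac19$.
\end{proof}

\begin{lemma}\label{line}
Let $u$ be a weight with denominator $d$ on $n\geq9$ points, and let $0\neq c\in\ZZ^n$ have sum zero. Then there are $k\in(\ZZ/d)^*$ and $t\in\QQ$ such that $\fr{ku+tc}$ is a weight with $p,q\geq2$.
\end{lemma}

\begin{proof}
Suppose not. For each $k$, the function $t\mapsto s(ku+tc)$ is a step function of period $1$, and its absolute value is at least $\frac n2-2$. Its upward jumps are at most $\#\{i:c_i<0\}$, and its downward jumps are at most $\#\{i:c_i>0\}$. If it changed sign, both numbers would be at least $n-4$, forcing $n\leq8$.

So its sign is constant, and its mean value $\sum_{c_i=0}(\fr{ku_i}-\frac12)$ has absolute value at least $\frac n2-2$ for every $k$. This sum has at most $n-2$ terms. Lemma~\ref{mean} gives $\frac n2-2\leq\frac{n-2}3$, which again forces $n\leq8$.
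\end{proof}

\end{document}
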